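\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\naturals{\mathbb{N}}
\def\uball{\mathbb{B}}
\def\tos{\rightrightarrows}
\def\supp{\mathop{\rm supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Continuous selections on collectionwise normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every lower semicontinuous mapping from a collectionwise normal, countably paracompact space to the nonempty closed convex subsets of a reflexive Banach space has a continuous selection. This solves the problem of Choban, Gutev and Nedev. The result holds, more generally, in all weakly $K$-analytic Banach spaces.
\end{abstract}

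\section{Introduction}

Let $X$ be a $T_1$ topological space and $Y$ a real Banach space. A set-valued mapping $F:X\tos Y$ is {\em lower semicontinuous (lsc)} if $\{x\mid F(x)\cap O\ne\emptyset\}$ is open for every open $O\subseteq Y$. We say that $Y$ has the {\em selection property over $X$} if, for every lsc $F$ with nonempty closed convex values, there is a norm-continuous $f:X\to Y$ such that $f(x)\in F(x)$ for all $x$. All Banach spaces have this property if and only if $X$ is paracompact, and all separable ones have it if and only if $X$ is normal and countably paracompact; see \cite{mic56}.

The subject of this article is the case where $X$ is not paracompact and $Y$ is not separable. If all Hilbert spaces have the selection property over $X$, then $X$ is collectionwise normal and countably paracompact. The problem of Choban, Gutev and Nedev asks whether these two conditions are sufficient when $Y$ is a Hilbert space or, more generally, a reflexive space; see \cite{gn01} and the survey \cite{rs14}. For reflexive $Y$, the selection property was proved by Nedev \cite{ned87} over the space $\omega_1$ of countable ordinals, by Choban and Nedev \cite{cn97} over generalized ordered spaces, and by Shishkov \cite{shi04} over countably paracompact spaces that are hereditarily collectionwise normal. Shishkov also settled the case of Hilbert spaces; see \cite{rs14} for an account, and \cite{shi01} for the earlier case of $\Sigma$-products. As far as we know, the problem has remained open for reflexive spaces.

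We answer it affirmatively and show that reflexivity can be weakened considerably. The main theorem covers all weakly $K$-analytic spaces, among them $c_0(\Gamma)$, $L^1(\mu)$ for $\sigma$-finite $\mu$, and all closed subspaces of weakly compactly generated spaces. The proof makes no use of rotundity of the norm. We inject $Y$ into $c_0(\Gamma)$ and attach to each $x$ a countable set of coordinates that supports a point close to $F(x)$. Reductions to countably many coordinates appear in selection theory already in the work of Corson and Lindenstrauss \cite{cl66}. The difficulty here is to choose the coordinates in a $\sigma$-locally finite way without paracompactness.

This choice is made in Section~\ref{sec:cov}, by a covering theorem that does not involve linear spaces. Section~\ref{sec:main} contains the selection theorem. In Section~\ref{sec:range}, we examine the assumption on $Y$. We extend the theorem to some spaces that are not weakly Lindel\"of, and we show that the selection property over $\omega_1$ is equivalent to Corson's property~(C).

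\section{Locally finite families and countable supports}\label{sec:cov}

Let $\kappa$ be an infinite cardinal. A family of subsets of $X$ is {\em discrete} if every point has a neighborhood that meets at most one member. The space $X$ is {\em $\kappa$-collectionwise normal} if the members of any discrete family of at most $\kappa$ closed sets have pairwise disjoint open neighborhoods. Such a space is normal, and the neighborhoods can be chosen to form a discrete family. The space is {\em collectionwise normal} if this holds for all $\kappa$, and {\em countably paracompact} if every countable open cover has a locally finite open refinement.

Normality and countable paracompactness pass to closed subspaces. In a space with both properties, the following hold; see \cite[Sections~5.1 and~5.2]{eng89}.
\begin{enumerate}
\item[(a)] For a countable open cover $(O_n)$, there are a locally finite open cover $(W_n)$ and a closed cover $(Z_n)$ with $Z_n\subseteq W_n\subseteq O_n$.
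\item[(b)] If an open cover is a countable union of locally finite families, there is a locally finite continuous partition of unity each of whose supports lies in a member of the cover.
\end{enumerate}
For (b), apply (a) to the unions of the families and intersect the members of the $n$th family with $W_n$. This gives a locally finite open refinement, which has a subordinate partition of unity by normality.

\begin{definition}
Given a set $\Gamma$, a mapping $S:X\tos\Gamma$ is {\em $\sigma$-locally finite} if there are locally finite families $(V^k_\gamma)_{\gamma\in\Gamma}$ of open sets, $k=1,2,\dots$, such that
\[
S(x)=\{\gamma\in\Gamma\mid x\in V^k_\gamma\text{ for some }k\}.
\]
\end{definition}

The pointwise union of countably many $\sigma$-locally finite mappings is again $\sigma$-locally finite.

In the next theorem, the cover is arbitrary and need not have a locally finite refinement. The proof combines Kat\v etov's expansion theorem, which is Lemma~\ref{lem:kat} in the appendix, with an argument of the kind used for the $\Delta$-system lemma of Erd\H os and Rado.

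\begin{theorem}\label{thm:cov}
Let $X$ be $\kappa$-collectionwise normal and countably paracompact, and let $|\Gamma|\le\kappa$. Let $(O_j)_{j\in J}$ be open sets that cover a closed set $Z\subseteq X$, and let $H_j\subseteq\Gamma$ be finite for each $j\in J$. Then there is a $\sigma$-locally finite $S:X\tos\Gamma$ such that, for every $x\in Z$ and every finite $A\subseteq\Gamma\setminus S(x)$, there is $j\in J$ with
\[
x\in O_j\quad\text{and}\quad H_j\cap A=\emptyset.
\]
\end{theorem}

\begin{proof}
For a finite $A\subseteq\Gamma$, consider the closed set
\[
C_A:=Z\setminus\bigcup\{O_j\mid H_j\cap A=\emptyset\}.
\]
By induction on $k$, we construct locally finite families $(U_A)_{|A|=k}$ of open subsets of $X$ such that
\begin{equation}\label{eq:ind}
C_A\subseteq\bigcup_{B\subseteq A}U_B.
\end{equation}
Since $C_\emptyset=\emptyset$, we may start with $U_\emptyset:=\emptyset$. Let $k\ge1$, assume that $U_B$ has been constructed for $|B|<k$, and define the closed sets
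\[
D_A:=C_A\setminus\bigcup_{B\subsetneq A}U_B,\qquad |A|=k.
\]
There are at most $\kappa$ of them. If they form a locally finite family, Lemma~\ref{lem:kat} gives a locally finite family of open sets $U_A\supseteq D_A$, and \eqref{eq:ind} follows.

Suppose that $(D_A)_{|A|=k}$ is not locally finite at a point $x$. Then $x\in Z$, because $Z$ is closed. Call a finite set $R\subseteq\Gamma$ {\em crowded} if every neighborhood of $x$ meets $D_A$ for infinitely many $A\supseteq R$. The empty set is crowded, and every crowded set has fewer than $k$ elements. We may thus choose a maximal crowded set $R$.

If $x\in C_R$, then \eqref{eq:ind} gives $B\subseteq R$ with $x\in U_B$. This $B$ is a proper subset of every $A\supseteq R$ with $|A|=k$, so the neighborhood $U_B$ of $x$ meets none of the corresponding sets $D_A$. This is impossible, since $R$ is crowded.

Hence $x\notin C_R$, and there is $j$ with $x\in O_j$ and $H_j\cap R=\emptyset$. By the definition of $C_A$, the neighborhood $O_j$ can meet $D_A$ only when $A$ contains an element of $H_j$. By maximality of $R$, for each $\gamma\in H_j$ there is a neighborhood $N_\gamma$ of $x$ that meets $D_A$ for only finitely many $A\supseteq R\cup\{\gamma\}$. Since $H_j$ is finite, $O_j\cap\bigcap_{\gamma\in H_j}N_\gamma$ is a neighborhood of $x$, and it meets $D_A$ for only finitely many $A\supseteq R$. This is again a contradiction, so the induction is complete.

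For each $k\ge1$, the open sets
\[
V^k_\gamma:=\bigcup\{U_A\mid |A|=k,\ \gamma\in A\},\qquad\gamma\in\Gamma,
\]
form a locally finite family. Let $S$ be the mapping defined by these families. If $x\in Z$ and $A\subseteq\Gamma\setminus S(x)$ is finite, then $x\notin U_B$ for all $B\subseteq A$. By \eqref{eq:ind}, $x\notin C_A$, which is the claim.
\end{proof}

\section{Selections in weakly $K$-analytic spaces}\label{sec:main}

A Banach space $Y$ is {\em weakly $K$-analytic} if it is the union of weakly compact sets $K_\sigma$, $\sigma\in\naturals^\naturals$, where $\sigma\mapsto K_\sigma$ is upper semicontinuous with respect to the weak topology. For a reflexive space, one can take $K_\sigma$ to be the closed ball of radius $\sigma_1$. All closed subspaces of weakly compactly generated spaces are weakly $K$-analytic \cite{tal79}.

We write $\sigma|n$ for the first $n$ terms of $\sigma$. For a finite sequence $s$ of length $n$, we set
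\[
K_s:=\bigcup\{K_\sigma\mid \sigma|n=s\}.
\]
Thus $K_\emptyset=Y$ and $K_s=\bigcup_m K_{(s,m)}$. We need two properties of weakly $K$-analytic spaces.
\begin{enumerate}
\item[(K1)] If $(y_i)$ is a net with $y_i\in K_{\sigma|n_i}$ and $n_i\to\infty$, then it has a weak cluster point in $K_\sigma$.
\item[(K2)] There is a bounded linear injection $T:Y\to c_0(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
The first follows from upper semicontinuity and compactness of $K_\sigma$. The second is the theorem of Amir and Lindenstrauss \cite{al68} for weakly compactly generated spaces, and it is proved in \cite{vas81} for a class that contains all weakly $K$-analytic spaces. Every $Ty$ has countable support. If $Y$ has a dense subset of cardinality at most $\kappa$, we may therefore assume that $|\Gamma|\le\kappa$.

The open unit ball of $Y$ is denoted by $\uball$ and the distance from a point to a set by $d$. An {\em $\epsilon$-selection} of $F$ is a continuous $f:X\to Y$ with $d(f(x),F(x))<\epsilon$ for all $x$. The first lemma is the iteration from the proof of \cite[Theorem~3.2$''$]{mic56}.

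\begin{lemma}\label{lem:app}
The space $Y$ has the selection property over $X$ if and only if every lsc $F:X\tos Y$ with nonempty convex values has an $\epsilon$-selection for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Taking the closures of the values preserves lower semicontinuity, which gives necessity. For sufficiency, let $F$ also have closed values. If $f_n$ is a $2^{-n}$-selection of $F$, then
\[
x\mapsto F(x)\cap(f_n(x)+2^{-n}\uball)
\]
has nonempty convex values, and it is lsc by \cite[Proposition~2.5]{mic56}. A $2^{-n-1}$-selection $f_{n+1}$ of this mapping is a $2^{-n-1}$-selection of $F$ with $\|f_{n+1}(x)-f_n(x)\|<2^{-n+1}$ for all $x$. The sequence $(f_n)$ converges uniformly to a continuous selection of $F$.
\end{proof}

The second lemma recovers a vector, in norm, from countable sets attached to the finite subsets of its support.

\begin{lemma}\label{lem:Q}
Let $Y$ be weakly $K$-analytic and let $T$ be as in {\rm(K2)}. There are countable sets $Q_A\subseteq Y$, indexed by the finite sets $A\subseteq\Gamma$, such that every $y\in Y$ belongs to the norm closure of
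\[
\bigcup\{Q_A\mid A\subseteq\supp Ty\}.
\]
\end{lemma}

\begin{proof}
For each finite sequence $s$ of length $n\ge1$ and each finitely supported $a\in\mathbb Q^\Gamma$, choose $p(s,a)\in K_s$ with $\|Tp(s,a)-a\|_\infty<1/n$, if such a point exists. Let $Q_A$ consist of the rational convex combinations of the chosen points $p(s,a)$ with $\supp a\subseteq A$.

Let $y\in K_\sigma$. Choose finitely supported $a_n\in\mathbb Q^\Gamma$ with $\supp a_n\subseteq\supp Ty$ and $\|Ty-a_n\|_\infty<1/n$. Since $y\in K_{\sigma|n}$, the point $p_n:=p(\sigma|n,a_n)$ is defined, and $\|Tp_n-Ty\|_\infty<2/n$. By (K1), the sequence $(p_n)$ has a weak cluster point. The image of this point under $T$ is $Ty$, so it equals $y$. By Mazur's theorem, $y$ is a norm limit of rational convex combinations of the $p_n$. Each of these lies in $Q_A$ for a finite $A\subseteq\supp Ty$.
\end{proof}

We are now ready for the main theorem. Its substance is that 1 implies 2. The passage from 3 to 1 is classical, and we include the short argument.

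\begin{theorem}\label{thm:main}
For a $T_1$ space $X$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $X$ is $\kappa$-collectionwise normal and countably paracompact,
\item every weakly $K$-analytic Banach space of density at most $\kappa$ has the selection property over $X$,
\item $\ell_2(\kappa)$ has the selection property over $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1, let $Y$ be as in 2, and fix $T$ as in (K2) with $|\Gamma|\le\kappa$. Let $F:X\tos Y$ be lsc with nonempty convex values and let $\epsilon>0$. By Lemma~\ref{lem:app}, it is enough to construct a $2\epsilon$-selection of $F$.

The sets
\[
O_y:=\{x\in X\mid d(y,F(x))<\epsilon\},\qquad X_s:=\bigcup_{y\in K_s}O_y
\]
are open, $X_\emptyset=X$, and $X_s=\bigcup_mX_{(s,m)}$. Starting from $Z_\emptyset:=X$, we define closed sets $Z_s\subseteq X_s$ by induction on the length of $s$. Given $Z_s$, we apply (a) in the subspace $Z_s$ to the cover $(Z_s\cap X_{(s,m)})_m$. This gives closed sets $Z_{(s,m)}\subseteq X_{(s,m)}$ with
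\begin{equation}\label{eq:tree}
Z_s=\bigcup_mZ_{(s,m)}.
\end{equation}
For each $s$ of length $n\ge1$, we apply Theorem~\ref{thm:cov} to the closed set $Z_s$, its cover $(O_y)_{y\in K_s}$, and the finite sets
\[
H_y:=\{\gamma\in\Gamma\mid |(Ty)_\gamma|\ge1/n\}.
\]
Let $S$ be the pointwise union of the countably many mappings so obtained. It is $\sigma$-locally finite.

We claim that, for every $x\in X$, there is $y\in Y$ with
\begin{equation}\label{eq:claim}
d(y,F(x))\le\epsilon\quad\text{and}\quad\supp Ty\subseteq S(x).
\end{equation}
By \eqref{eq:tree}, there is $\sigma\in\naturals^\naturals$ such that $x\in Z_{\sigma|n}$ for all $n$. For every $n\ge1$ and every finite $A\subseteq\Gamma\setminus S(x)$, Theorem~\ref{thm:cov} gives $y_{n,A}\in K_{\sigma|n}$ with
\[
d(y_{n,A},F(x))<\epsilon\quad\text{and}\quad|(Ty_{n,A})_\gamma|<1/n\quad\forall\gamma\in A.
\]
Direct the pairs $(n,A)$ by increasing $n$ and $A$. By (K1), the net $(y_{n,A})$ has a weak cluster point $y$. The coordinates of $T$ are weakly continuous, so $Ty$ vanishes outside $S(x)$. The function $d(\cdot,F(x))$ is convex and continuous, hence weakly lower semicontinuous, so $d(y,F(x))\le\epsilon$. This proves \eqref{eq:claim}.

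Let $(V^k_\gamma)$ be families that define $S$. Replacing $V^k_\gamma$ by $V^1_\gamma\cup\dots\cup V^k_\gamma$, we may assume that they increase with $k$. Enumerate each nonempty set $Q_A$ of Lemma~\ref{lem:Q} as $q_{A,1},q_{A,2},\dots$, with repetitions if necessary, and define the open sets
\[
W_{k,m,A}:=\{x\in X\mid d(q_{A,m},F(x))<2\epsilon\text{ and }x\in V^k_\gamma\ \forall\gamma\in A\}.
\]
By \eqref{eq:claim} and Lemma~\ref{lem:Q}, for each $x$ there are a finite $A\subseteq S(x)$ and an index $m$ with $d(q_{A,m},F(x))<2\epsilon$. Then $x\in W_{k,m,A}$ for large $k$, so these sets cover $X$.

For fixed $k$ and $m$, the family $(W_{k,m,A})_A$ is locally finite. Indeed, every point has a neighborhood that meets $V^k_\gamma$ only for $\gamma$ in some finite set $E$, and this neighborhood meets $W_{k,m,A}$ only when $A\subseteq E$. By (b), there are a locally finite partition of unity $(\phi_i)$ and vectors $q_i\in Y$ such that $d(q_i,F(x))<2\epsilon$ on the support of $\phi_i$. By convexity of the values of $F$, the function $\sum_i\phi_iq_i$ is a $2\epsilon$-selection. Thus 1 implies 2.

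Since $\ell_2(\kappa)$ is reflexive, 2 implies 3. Assume 3, and let $(e_\gamma)_{\gamma<\kappa}$ be the unit vectors. Given a discrete family $(C_\gamma)_{\gamma<\kappa}$ of closed sets, let $F(x):=\{e_\gamma\}$ for $x\in C_\gamma$, and let $F(x):=\ell_2(\kappa)$ elsewhere. This mapping is lsc. If $f$ is a continuous selection, the sets $\{x\mid\|f(x)-e_\gamma\|<1/2\}$ are disjoint open neighborhoods of the $C_\gamma$. Hence $X$ is $\kappa$-collectionwise normal.

Finally, let $D_1\supseteq D_2\supseteq\cdots$ be closed sets with empty intersection, and let $n(x)$ be the number of those that contain $x$. We have $n(x')\le n(x)$ for $x'$ near $x$, so $x\mapsto\{y\mid\langle y,e_0\rangle\ge n(x)\}$ is lsc. If $f$ is a continuous selection, the open sets $\{x\mid\langle f(x),e_0\rangle>n-1\}\supseteq D_n$ have empty intersection. In a normal space, the existence of such sets characterizes countable paracompactness; see \cite[Section~5.2]{eng89}.
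\end{proof}

The following corollary contains the solution of the problem of Choban, Gutev and Nedev.

\begin{corollary}\label{cor:cgn}
Let $X$ be collectionwise normal and countably paracompact, and let $Y$ be reflexive or, more generally, weakly $K$-analytic. A mapping $F:X\tos Y$ with nonempty closed convex values is lsc if and only if
\[
F(x)=\{f(x)\mid f\text{ is a continuous selection of }F\}\quad\forall x\in X.
\]
In this case, every continuous selection of $F$ on a closed subset of $X$ extends to a continuous selection on $X$.
\end{corollary}

\begin{proof}
A pointwise union of continuous functions is lsc. Conversely, let $F$ be lsc and let $g$ be a continuous selection of $F$ on a closed set $Z$. The mapping that equals $\{g(x)\}$ on $Z$ and $F(x)$ elsewhere is lsc, so it has a continuous selection by Theorem~\ref{thm:main}. Taking $Z$ to be a single point gives the formula.
\end{proof}

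\section{Conditions on the range space}\label{sec:range}

Theorem~\ref{thm:main} describes the admissible domains exactly. We now ask which Banach spaces can replace the weakly $K$-analytic ones. The next theorem enlarges the class. Its second part parallels Pol's theorem \cite{pol80} that property~(C), recalled below, is a three-space property.

\begin{theorem}\label{thm:perm}
Let $X$ be normal and countably paracompact. Then $Y$ has the selection property over $X$ in each of the following cases:
\begin{enumerate}
\item $Y$ is a closed subspace or a quotient of a space with the property,
\item $Y$ has a closed subspace $Y_0$ such that $Y_0$ and $Y/Y_0$ have the property,
\item $Y$ has closed subspaces $Y_1,Y_2,\dots$ with the property whose union is dense.
\end{enumerate}
\end{theorem}

\begin{proof}
In 1, the case of subspaces is immediate. For quotients, select from the preimage of the mapping, which is lsc because quotient maps are open. In 2 and 3, we use Lemma~\ref{lem:app}. Let $F$ be lsc with nonempty convex values and let $\epsilon>0$.

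For 2, let $\pi:Y\to Y/Y_0$ be the quotient map. The mapping $\pi F$ is lsc, so it has an $\epsilon$-selection. By the Bartle--Graves theorem, $\pi$ has a continuous right inverse, so this $\epsilon$-selection can be written as $\pi g$ with $g:X\to Y$ continuous. The sets
\[
G(x):=Y_0\cap(F(x)-g(x)+\epsilon\uball)
\]
are nonempty and convex. For each $y\in Y_0$, the set $\{x\mid y\in G(x)\}$ is open, so $G$ is lsc. If $h:X\to Y_0$ is an $\epsilon$-selection of $G$, then $g+h$ is a $2\epsilon$-selection of $F$.

For 3, the open sets $O_n:=\{x\mid Y_n\cap(F(x)+\epsilon\uball)\ne\emptyset\}$ cover $X$. By (b), there is a locally finite partition of unity $(\phi_i)$ with $\supp\phi_i\subseteq O_{n_i}$. The mapping that equals $Y_{n_i}\cap(F(x)+\epsilon\uball)$ on the closed set $\supp\phi_i$ and $Y_{n_i}$ elsewhere is lsc. Let $f_i:X\to Y_{n_i}$ be an $\epsilon$-selection of it. Then $\sum_i\phi_if_i$ is a $2\epsilon$-selection of $F$.
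\end{proof}

\begin{example}\label{ex:cadlag}
The following spaces have the selection property over every collectionwise normal, countably paracompact space.

The space of c\`adl\`ag functions on $[0,1]$ with the supremum norm has it, since its quotient by $C[0,1]$ is isomorphic to $c_0((0,1])$. This space is not weakly Lindel\"of \cite{cor61}, and hence not weakly $K$-analytic.

The space $C(L)$ has it when $L$ is compact and the Cantor--Bendixson derivative $L^{(\alpha)}$ is empty for some countable $\alpha$. Indeed, let $Y_\beta$ consist of the continuous functions that vanish on $L^{(\beta)}$. Then $Y_{\beta+1}/Y_\beta$ is isometric to $c_0(L^{(\beta)}\setminus L^{(\beta+1)})$, and at a limit ordinal $\beta$, the union of the preceding spaces is dense in $Y_\beta$. The claim follows from Theorems~\ref{thm:main} and~\ref{thm:perm} by induction on $\beta\le\alpha$.
\end{example}

A Banach space has {\em property (C)} of Corson \cite{cor61} if every family of closed convex sets, all of whose countable subfamilies have a common point, has a common point. The next result sharpens the theorem of Nedev \cite{ned87} to a necessary and sufficient condition. Since $\omega_1$ is collectionwise normal and countably paracompact, it also shows that some assumption on $Y$ is needed in Corollary~\ref{cor:cgn}. For instance, $\ell_1(\omega_1)$ fails (C).

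\begin{theorem}\label{thm:C}
A Banach space $Y$ has the selection property over $\omega_1$ if and only if it has property {\rm(C)}.
\end{theorem}

\begin{proof}
Assume (C). Let $F:\omega_1\tos Y$ be lsc with nonempty convex values and let $\epsilon>0$. For each limit ordinal $\alpha<\omega_1$, choose $y_\alpha\in F(\alpha)$ and $r(\alpha)<\alpha$ such that
\[
d(y_\alpha,F(\xi))<\epsilon\quad\text{for }r(\alpha)<\xi\le\alpha.
\]
By the pressing down lemma, $r$ takes a constant value $\beta$ on an unbounded set. Hence any countably many of the closed convex sets $\{y\mid d(y,F(\xi))\le\epsilon\}$, $\xi>\beta$, have a common point. By (C), some $y$ belongs to all of them. On the compact open set $[0,\beta]$, a finite partition of unity gives an $\epsilon$-selection. Extending it by the constant $y$, we get a $2\epsilon$-selection of $F$, and Lemma~\ref{lem:app} applies.

Assume now that (C) fails. Then there is a family $\mathcal C$ of nonempty closed convex sets that is stable under countable intersections and has no common point. Every separable subspace is Lindel\"of, so it is disjoint from some member of $\mathcal C$. By induction on $\alpha<\omega_1$, choose first $y_\alpha\in\bigcap_{\beta<\alpha}C_\beta$, and then $C_\alpha\in\mathcal C$ disjoint from the closed linear span $Y_\alpha$ of $\{y_\beta\mid\beta\le\alpha\}$. The union $Y'$ of the spaces $Y_\alpha$ is a closed subspace. The sets
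\[
F(\alpha):=Y'\cap\bigcap_{\beta<\alpha}C_\beta
\]
are nonempty, closed and convex, and they have no common point. They decrease with $\alpha$, so $F$ is lsc. A continuous function from $\omega_1$ to a metric space is eventually constant, so $F$ has no continuous selection.
\end{proof}

On general domains, property (C) is not sufficient.

\begin{example}\label{ex:vd}
Van Douwen \cite{vd92} constructed, without additional axioms, a topology on the real line that is finer than the usual one and is locally compact, locally countable, separable, normal and countably paracompact, and in which closed discrete sets are countable. The resulting space $\Lambda$ is collectionwise normal, since its discrete families of nonempty sets are countable. We show that $Y:=C_0(\Lambda)$ has {\rm(C)} but does not have the selection property over $\Lambda$.

The mapping $F(x):=\{y\in Y\mid y(x)\ge1\}$ is lsc. A continuous selection would have separable range. Compact subsets of $\Lambda$ are countable, so all functions in this range would vanish outside one countable set. This is impossible, since $\Lambda$ is uncountable.

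The one-point compactification $L$ of $\Lambda$ has countable tightness. Indeed, $\Lambda$ is first countable, and every closed noncompact subset of $\Lambda$ contains an infinite closed discrete set, because $\Lambda$ has a coarser metrizable topology. Consequently, the compact spaces $L^n$ have countable tightness and contain no free sequences of length $\omega_1$; see \cite{juh80}.

Suppose that $Y$ fails {\rm(C)}. By Pol's dual characterization \cite{pol80}, there is a bounded $D\subseteq Y^*$ whose weak$^*$ closure contains $0$, while the weak$^*$ closed convex hull of any countable subset of $D$ does not. By induction on $\alpha<\omega_1$, choose $y_\alpha\in Y$ that is at least $1$ on $\bigcup_{\beta<\alpha}D_\beta$. Then choose a sequence $D_\alpha$ in $D$ that tends to $0$ on each $y_\beta$, $\beta\le\alpha$, and a weak$^*$ cluster point $\mu_\alpha$ of this sequence. Thus
\[
\langle y_\alpha,\mu_\beta\rangle\ge1\quad\text{for }\beta<\alpha,\qquad\langle y_\alpha,\mu_\beta\rangle=0\quad\text{for }\beta\ge\alpha.
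\]
Radon measures on $\Lambda$ are purely atomic. Passing to an uncountable set of indices, we may assume that $\|y_\alpha\|\le M$ and that each $\mu_\beta$ is within $1/(4M)$ of a measure $\sum_{i=1}^na_i\delta_{x_{\beta,i}}$, where $n$ and the rational numbers $a_i$ do not depend on $\beta$. The continuous function $(x_i)\mapsto\sum_ia_iy_\alpha(x_i)$ on $L^n$ is then at least $3/4$ at the points $(x_{\beta,i})_i$ with $\beta<\alpha$, and at most $1/4$ at those with $\beta\ge\alpha$. These points form a free sequence of length $\omega_1$, a contradiction.
\end{example}

\begin{remark}
By Examples~\ref{ex:cadlag} and~\ref{ex:vd}, the class of Banach spaces with the selection property over all collectionwise normal, countably paracompact spaces lies strictly between the weakly $K$-analytic spaces and the spaces with property {\rm(C)}. We do not have an intrinsic description of this class.
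\end{remark}

\section{Appendix}

The following lemma is due to Kat\v etov \cite{kat58}. We give a proof that keeps track of the cardinal.

\begin{lemma}\label{lem:kat}
Let $X$ be $\kappa$-collectionwise normal and countably paracompact, and let $(C_i)_{i\in I}$ be a locally finite family of closed sets with $|I|\le\kappa$. Then there is a locally finite family of open sets $U_i\supseteq C_i$.
\end{lemma}

\begin{proof}
Assume first that every point belongs to at most $n$ of the sets. We use induction on $n$, the case $n=0$ being trivial. The intersections $C_J:=\bigcap_{i\in J}C_i$ with $|J|=n$ are closed, disjoint and locally finite, so they form a discrete family. Choose a discrete family of open sets $W_J\supseteq C_J$. After removing the closed set $\bigcup_{i\notin J}C_i$ from $W_J$, we may assume that $W_J$ meets $C_i$ only when $i\in J$. Every point belongs to at most $n-1$ of the closed sets $C_i\setminus\bigcup_JW_J$, so these are contained in the members of a locally finite open family $(U_i')$. The sets $U_i:=U_i'\cup\bigcup_{J\ni i}W_J$ are as required.

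In general, the set $O_n$ of points that belong to at most $n$ of the $C_i$ is open, and these sets cover $X$. Take $Z_n\subseteq W_n\subseteq O_n$ as in (a). By the first part, for each $n$ there is a locally finite family of open sets $U^n_i\supseteq C_i\cap Z_n$. It remains to put $U_i:=\bigcup_n(U^n_i\cap W_n)$.
\end{proof}

\end{document}
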